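\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\umd}{{\tt UMD}}

\begin{document}

\title{Extrapolation of vector valued rearrangements without atoms or duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau$ be a rearrangement of the dyadic subintervals of $[0,1)$ and let
$T_{p,\tau}$ permute the $L^p$-normalized Haar system accordingly. Geiss and
M\"uller proved for \umd-spaces $X$ that if $\Id_X\otimes T_{p,\tau}$ is an
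isomorphism of $L^p_{X,0}$ for one $p\in(1,\infty)$, $p\neq2$, then the same is
true for every exponent in $(1,\infty)$. We give a short proof that consists of
an integral identity, a selection of intervals, and H\"older's inequality. It
uses no atomic decomposition, interpolation theory, or duality. Expressed through
the Rademacher square function, the result holds for every Banach space and all
exponents in $(0,\infty)$.
\end{abstract}

\section{Introduction}

Let $\cD$ be the family of dyadic subintervals of $[0,1)$, let $(h_I)_{I\in\cD}$
be the Haar functions with $|h_I|=1_I$, and let $X$ be a Banach space. A bijection
$\tau:\cD\to\cD$ acts on finite Haar sums with coefficients $a_I\in X$ by
\[
 \Id_X\otimes T_{p,\tau}:\ \sum_I a_I\frac{h_I}{|I|^{1/p}}
 \longmapsto \sum_I a_I\frac{h_{\tau(I)}}{|\tau(I)|^{1/p}} .
\]
For martingale transforms it is classical that an estimate in one space $L^p_X$,
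$1<p<\infty$, yields estimates in all of them \cite{Mau}. Geiss and M\"uller
\cite[Theorem 5.8]{GM} found the counterpart for rearrangements:
\begin{quote}
{\em If $X$ is a \umd-space and $\Id_X\otimes T_{p,\tau}$ is an isomorphism of
the space $L^p_{X,0}$ of mean zero functions for some $1<p\neq2<\infty$, then
$\Id_X\otimes T_{q,\tau}$ is an isomorphism of $L^q_{X,0}$ for all $1<q<\infty$.}
\end{quote}
The purpose of this note is to give an elementary proof of this theorem. The only
facts we quote are the definition of a \umd-space, the contraction principle, and
Kahane's inequality.

In Section \ref{sec:maurey} we multiply the Haar coefficients of a function $f$ by
a power of its partial square functions. This produces a function $g$ whose
$p$-th moment is compared with the $q$-th moment of $f$ by a pointwise estimate,
Lemma \ref{lemma:power}. If $\tau$ satisfies a scalar maximal inequality, then
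H\"older's inequality carries upper bounds from $p$ to $q<p$ and lower bounds from
$p$ to $q>p$ (Theorem \ref{theorem:transfer}). The same $g$ serves in both
directions, which is why no duality is needed.

In Section \ref{sec:isomorphisms} we obtain the maximal inequality by testing the
hypothesis on a single scalar function (Proposition \ref{prop:maximal}). Applying
this to $\tau$ and $\tau^{-1}$ gives Theorem \ref{theorem:hardy}, an extrapolation
theorem for arbitrary Banach spaces and all positive exponents. The theorem of
Geiss and M\"uller is its special case Theorem \ref{theorem:main}.

The proof in \cite{GM} starts from the combinatorial description of scalar
isomorphisms in \cite{M97}. It passes to $H^1_X$ by means of atoms and the finite
cotype of $X$, returns to $L^q_X$ by complex interpolation, and reaches $q>p$ by
duality. The closest predecessor of our argument is M\"uller's later and shorter
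treatment of the downward step, stated for $p\le2$ in \cite[Theorems 2 and 3]{M12}.
There the rearranged square function of an atom is factored through a maximal
function used by Smela \cite{Smela}. That proof rests on the atomic decomposition
of vector valued Hardy spaces, whose reconstruction inequality for $q>1$ is adapted
from \cite{GM08}. The maximal function is estimated through $H^1$--$BMO$ duality and
the scalar extrapolation theorem of \cite{GMP}. Here Lemma \ref{lemma:power} and
Proposition \ref{prop:maximal} replace all of these tools.

Several ideas are borrowed. Weighting a martingale by a power of its running size
is Maurey's method \cite{Mau}; it is applied in \cite[Section 4]{GM} to
rearrangements with $|\tau(I)|=|I|$, and a related factorization of tent spaces is
due to Cohn and Verbitsky \cite{CV}. The factorization \eqref{eqn:holder} below is
taken from \cite{M12}, with a weight inserted. The maximal inequality is an
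equivalent form of Smela's, as presented in \cite[Proposition 1]{M12}. Our proof of
it combines the usual selection of principal intervals with the H\"older argument
familiar from Khintchine's inequality in $L^1$. What we add is this direct proof,
and the observation that Maurey's weights work for all rearrangements satisfying
the maximal inequality, and in both directions.

\section{Preliminaries}

Banach spaces are real or complex and different from $\{0\}$. Integrals without
limits are taken over $[0,1)$ with respect to Lebesgue measure. For
$\cA\subseteq\cD$ we write $P_X(\cA)$ for the space of finite sums
$f=\sum_{I\in\cA}x_Ih_I$ with $x_I\in X$. The space $P_X(\cD)$ is dense in
$L^p_{X,0}$ for $1<p<\infty$. A scalar family $w=(w_I)$ acts by
$w\cdot f:=\sum_I w_Ix_Ih_I$.

\paragraph{Rademacher averages.}
Let $(r_I)_{I\in\cD}$ be independent symmetric random signs on a probability space
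$\Omega$. We use two standard facts about finite sums \cite[Section 3.2]{HNVW}. The
{\em contraction principle} says that, for real $w_I$,
\[
 \Big\|\sum_I r_Iw_Ix_I\Big\|_{L^2_X(\Omega)}
 \le \max_I|w_I|\,\Big\|\sum_I r_Ix_I\Big\|_{L^2_X(\Omega)} .
\]
{\em Kahane's inequality} says that, for $1\le p<\infty$, the norms of
$\sum_I r_Ix_I$ in $L^p_X(\Omega)$ and $L^2_X(\Omega)$ are equivalent with
constants depending only on $p$.

\paragraph{Hardy spaces.}
As in \cite{M12}, for $f=\sum_Ix_Ih_I\in P_X(\cD)$ and $0<p<\infty$ we put
\[
 S(f)(t):=\Big\|\sum_{I\ni t}r_Ix_I\Big\|_{L^2_X(\Omega)}
 \qquad\text{and}\qquad
 \|f\|_{H^p_X}:=\|S(f)\|_{L^p}.
\]
For $X=\bR$ this gives $S(f)=(\sum_Ix_I^2\,1_I)^{1/2}$, and we write $H^p$ for
$H^p_\bR$. Multiplication by a unit vector of $X$ preserves $S(f)$. Hence every
estimate for rearrangements in $H^p_X$ contains the same estimate in $H^p$.

\paragraph{\umd-spaces.}
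The space $X$ is a {\em \umd-space} if for each $p\in(1,\infty)$ there is a
constant $\beta_p$ with
$\|\varepsilon\cdot f\|_{L^p_X}\le\beta_p\|f\|_{L^p_X}$ for all $f\in P_X(\cD)$
and all signs $\varepsilon_I=\pm1$; see \cite[Chapter 4]{HNVW}. In this case
\begin{equation}\label{eqn:umd}
 \|f\|_{L^p_X}\sim\|f\|_{H^p_X},\qquad f\in P_X(\cD),\quad 1<p<\infty,
\end{equation}
with constants depending only on $p$ and $X$. Indeed,
$f=\varepsilon\cdot(\varepsilon\cdot f)$ gives
$\|f\|^p_{L^p_X}\sim\|\varepsilon\cdot f\|^p_{L^p_X}$. Average over the signs, use
Fubini's theorem, and apply Kahane's inequality at each point $t$, where the signs
of $h_I(t)$ are absorbed by the $r_I$. This is our only use of the \umd-property.

\paragraph{Rearrangement operators.}
A {\em rearrangement} is an injection $\tau:\cA\to\cD$ defined on some
$\cA\subseteq\cD$. We put $\gamma_I:=|I|/|\tau(I)|$ and omit $\Id_X$ from the
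notation, so that
\[
 T_{p,\tau}\Big(\sum_Ix_Ih_I\Big)=\sum_I\gamma_I^{1/p}x_Ih_{\tau(I)}
 \qquad\text{on } P_X(\cA).
\]
The map $\tau^{-1}:\tau(\cA)\to\cD$ is again a rearrangement, and
$T_{p,\tau^{-1}}$ is the inverse of $T_{p,\tau}:P_X(\cA)\to P_X(\tau(\cA))$.

\section{Maurey's weights and a maximal condition}
\label{sec:maurey}

\begin{definition}
Let $\tau:\cA\to\cD$ be a rearrangement. For a finitely supported family
$u=(u_I)_{I\in\cA}$ of non-negative numbers let
\[
 Mu:=\max_Iu_I1_I \qquad\text{and}\qquad M_\tau u:=\max_I\gamma_Iu_I1_{\tau(I)}.
\]
We say that $\tau$ satisfies {\em condition $M(\kappa)$} if
$\int M_\tau u\le\kappa\int Mu$ for all such $u$.
\end{definition}

Smela's inequality is the case $u_I\in\{0,1\}$, from which the general case
follows by integrating over level sets. We shall not need this remark.

\begin{theorem}\label{theorem:transfer}
Let $\tau:\cA\to\cD$ satisfy condition $M(\kappa)$, let $X$ be a Banach space, and
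let $0<p,q<\infty$. Then the following holds, where $f$ and $g$ range over
$P_X(\cA)$.
\begin{enumerate}[{\rm (i)}]
\item If $q<p$ and $\|T_{p,\tau}g\|_{H^p_X}\le K\|g\|_{H^p_X}$ for all $g$, then
\[
 \|T_{q,\tau}f\|_{H^q_X}\le\frac pq\,\kappa^{\frac1q-\frac1p}K\,\|f\|_{H^q_X}.
\]
\item If $q>p$ and $\|g\|_{H^p_X}\le K\|T_{p,\tau}g\|_{H^p_X}$ for all $g$, then
\[
 \|f\|_{H^q_X}\le\frac qp\,\kappa^{\frac1p-\frac1q}K\,\|T_{q,\tau}f\|_{H^q_X}.
\]
\end{enumerate}
\end{theorem}

Both parts come from one lemma. Its case $\theta<1$ is a deterministic relative of
Maurey's Lemma A in \cite{Mau}.

\begin{lemma}\label{lemma:power}
Let $d_1,\dots,d_n$ be vectors in a normed space such that the numbers
$s_k:=\|d_1+\dots+d_k\|$ satisfy $0<s_1\le\dots\le s_n$. Then
$y:=\sum_{k=1}^ns_k^{\theta-1}d_k$ satisfies
\[
 \|y\|\le \frac{s_n^\theta}{\theta}\quad\text{if }0<\theta<1,
 \qquad\text{and}\qquad
 \|y\|\ge \frac{s_n^\theta}{\theta}\quad\text{if }\theta>1.
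\]
\end{lemma}

\begin{proof}
From $s_n^{\theta-1}-s_k^{\theta-1}
=(\theta-1)\int_{s_k}^{s_n}\lambda^{\theta-2}\,d\lambda$ we get
\[
 s_n^{\theta-1}\sum_{k=1}^nd_k-y
 =(\theta-1)\int_{s_1}^{s_n}\lambda^{\theta-2}
   \Big(\sum_{k:\,s_k\le\lambda}d_k\Big)\,d\lambda .
\]
The sum in the integral has the form $d_1+\dots+d_j$ with $s_j\le\lambda$, so its
norm is at most $\lambda$. Therefore
\[
 \big|s_n^\theta-\|y\|\big|
 \le|\theta-1|\int_0^{s_n}\lambda^{\theta-1}\,d\lambda
 =\Big|1-\frac1\theta\Big|\,s_n^\theta ,
\]
which contains both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:transfer}]
(a) Let $f=\sum_{I\in\cH}x_Ih_I$, where $\cH\subseteq\cA$ is finite and all
$x_I\ne0$. We may assume that $\|f\|_{H^q_X}=1$. For $I\in\cH$ define
\[
 u_I:=\Big\|\sum_{J\in\cH,\ J\supseteq I}r_Jx_J\Big\|_{L^2_X(\Omega)}^q ,
 \qquad\text{and let}\qquad
 g:=\sum_{I\in\cH}u_I^{\frac1p-\frac1q}x_Ih_I .
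\]
Put $u_I:=0$ for $I\notin\cH$. Fix a point $t$ covered by $\cH$, and let
$I_1\supsetneq\dots\supsetneq I_n$ be the members of $\cH$ containing $t$. By the
contraction principle, the vectors $d_k:=r_{I_k}x_{I_k}\in L^2_X(\Omega)$ satisfy
the hypothesis of Lemma \ref{lemma:power}. In its notation, with $\theta=q/p$,
\[
 u_{I_k}=s_k^q,\qquad S(f)(t)=s_n,\qquad Mu(t)=s_n^q,\qquad S(g)(t)=\|y\| .
\]
At points not covered by $\cH$ the functions $S(f)$, $Mu$, and $S(g)$ vanish. Thus
$\int Mu=\int S(f)^q=1$, and hence $\int M_\tau u\le\kappa$. Moreover, the lemma
compares $S(g)$ pointwise with $\frac pqS(f)^{q/p}$, so that
\begin{equation}\label{eqn:norm_g}
 \|g\|_{H^p_X}\le\frac pq\quad\text{if }q<p,
 \qquad\text{and}\qquad
 \|g\|_{H^p_X}\ge\frac pq\quad\text{if }q>p .
\end{equation}

(b) Let $0<a<b<\infty$, $\frac1r=\frac1a-\frac1b$, and $\varphi\in P_X(\cH)$. The
coefficient of $h_{\tau(I)}$ in $T_{a,\tau}(u^{1/r}\cdot\varphi)$ is
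$(\gamma_Iu_I)^{1/r}$ times the one in $T_{b,\tau}\varphi$. The contraction
principle gives, pointwise,
\begin{equation}\label{eqn:holder}
 S\big(T_{a,\tau}(u^{1/r}\cdot\varphi)\big)
 \le(M_\tau u)^{1/r}\,S(T_{b,\tau}\varphi),
\end{equation}
and H\"older's inequality yields
\begin{equation}\label{eqn:holder_norm}
 \|T_{a,\tau}(u^{1/r}\cdot\varphi)\|_{H^a_X}
 \le\kappa^{1/r}\,\|T_{b,\tau}\varphi\|_{H^b_X}.
\end{equation}

(c) Let $\frac1r=|\frac1p-\frac1q|$. If $q<p$, then $f=u^{1/r}\cdot g$, and
\eqref{eqn:holder_norm} and \eqref{eqn:norm_g} give
\[
 \|T_{q,\tau}f\|_{H^q_X}\le\kappa^{1/r}\|T_{p,\tau}g\|_{H^p_X}
 \le\kappa^{1/r}K\|g\|_{H^p_X}\le\kappa^{1/r}K\,\frac pq .
\]
If $q>p$, then $g=u^{1/r}\cdot f$, and the same two estimates give
\[
 \frac pq\le\|g\|_{H^p_X}\le K\|T_{p,\tau}g\|_{H^p_X}
 \le K\kappa^{1/r}\|T_{q,\tau}f\|_{H^q_X}. \qedhere
\]
\end{proof}

\section{Extrapolation of isomorphisms}
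\label{sec:isomorphisms}

It remains to derive the maximal condition from an estimate at one exponent
$p\neq2$. For $s>0$ we let $c_s:=(1-2^{-s})^{-1/s}$, so that $c_1=2$.

\begin{prop}\label{prop:maximal}
Let $\tau:\cA\to\cD$ be a rearrangement, and let $g$ range over $P_\bR(\cA)$.
\begin{enumerate}[{\rm (i)}]
\item If $0<p<2$ and $\|T_{p,\tau}g\|_{H^p}\le K\|g\|_{H^p}$ for all $g$, then
      $\tau$ satisfies $M(\kappa)$ with $\kappa=2(2K^p)^{2/(2-p)}$.
\item If $2<p<\infty$ and $\|g\|_{H^p}\le K\|T_{p,\tau}g\|_{H^p}$ for all $g$, then
      $\tau$ satisfies $M(\kappa)$ with $\kappa=2(c_{2/p}K^p)^{2/(p-2)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix $u\neq0$ and put $v_I:=\gamma_Iu_I$. Go through the finitely many $I$ with
$u_I>0$ in order of decreasing $|\tau(I)|$. Select $I$ unless there is an already
selected $J$ with $\tau(J)\supsetneq\tau(I)$ and $v_I\le2v_J$. Let $\cE$ be the
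family of selected intervals. For $0<s\le\infty$ put
\[
 F_s:=\Big(\sum_{I\in\cE}u_I^s\,1_I\Big)^{1/s}
 \qquad\text{and}\qquad
 G_s:=\Big(\sum_{I\in\cE}v_I^s\,1_{\tau(I)}\Big)^{1/s},
\]
with maxima if $s=\infty$. The selection rule gives $M_\tau u\le2G_\infty$. It also
shows that, along the intervals $\tau(I)$, $I\in\cE$, that contain a given point,
the value $v_I$ more than doubles from each interval to the next smaller one.
Summing a geometric series we find
\begin{equation}\label{eqn:lacunary}
 G_\infty\le G_s\le c_sG_\infty,\qquad 0<s<\infty .
\end{equation}
Since $u_I|I|=v_I|\tau(I)|$, we have
\[
 m:=\int F_1=\int G_1\in(0,\infty).
\]
As $\int M_\tau u\le2m$ and $F_\infty\le Mu$, it suffices to show that
$m\le\frac\kappa2\int F_\infty$.

(b) Take $s:=2/p$ and $g:=\sum_{I\in\cE}u_I^{1/p}h_I$. Then
\[
 \|g\|_{H^p}^p=\int F_s\qquad\text{and}\qquad\|T_{p,\tau}g\|_{H^p}^p=\int G_s .
\]
In case (i) we have $s>1$ and $F_s\le F_1^{1/s}F_\infty^{1-1/s}$. By
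\eqref{eqn:lacunary}, the hypothesis, and H\"older's inequality,
\[
 m\le2\int G_s\le2K^p\int F_s\le2K^p\,m^{1/s}\Big(\int F_\infty\Big)^{1-1/s}.
\]
In case (ii) we have $s<1$ and $F_1\le F_s^{\,s}F_\infty^{1-s}$. The hypothesis and
\eqref{eqn:lacunary} give $\int F_s\le K^p\int G_s\le c_sK^pm$, so that
\[
 m\le\Big(\int F_s\Big)^s\Big(\int F_\infty\Big)^{1-s}
  \le(c_sK^pm)^s\Big(\int F_\infty\Big)^{1-s}.
\]
In both cases, solving for $m$ gives $m\le\frac\kappa2\int F_\infty$.
\end{proof}

As a by-product, not needed below, we recover M\"uller's one-sided extrapolation
law \cite[Theorem 3]{M12}.

\begin{cor}
Let $X$ be a Banach space, $\tau$ a rearrangement, and $0<q<p<2$. If $T_{p,\tau}$
has norm $K<\infty$ with respect to $H^p_X$, then the norm of $T_{q,\tau}$ with
respect to $H^q_X$ is at most $c(p,q)\,K^{\frac{p(2-q)}{q(2-p)}}$.
\end{cor}

\begin{proof}
Insert the constant of Proposition \ref{prop:maximal}(i) into Theorem
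\ref{theorem:transfer}(i), and note that
$1+\frac{2p}{2-p}\big(\frac1q-\frac1p\big)=\frac{p(2-q)}{q(2-p)}$.
\end{proof}

Boundedness alone does not extrapolate upwards, by \cite[Corollary 3.3]{GM}.
Two-sided estimates do.

\begin{theorem}\label{theorem:hardy}
Let $X$ be a Banach space and $\tau:\cA\to\cD$ a rearrangement. Assume that, for
some $p\in(0,\infty)$ with $p\ne2$,
\begin{equation}\label{eqn:two_sided}
 K^{-1}\|f\|_{H^p_X}\le\|T_{p,\tau}f\|_{H^p_X}\le K\|f\|_{H^p_X},
 \qquad f\in P_X(\cA).
\end{equation}
Then \eqref{eqn:two_sided} holds with any $q\in(0,\infty)$ in place of $p$, and
with a constant depending only on $p$, $q$, and $K$.
\end{theorem}

\begin{proof}
Assumption \eqref{eqn:two_sided} holds for $\tau^{-1}$ as well, and it contains its
scalar version. By Proposition \ref{prop:maximal}, both $\tau$ and $\tau^{-1}$
satisfy $M(\kappa)$ with $\kappa=\kappa(p,K)$. If $q<p$, then Theorem
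\ref{theorem:transfer}(i) bounds $T_{q,\tau}$ and $T_{q,\tau^{-1}}$ from above. If
$q>p$, then Theorem \ref{theorem:transfer}(ii) bounds them from below. The two
operators are inverse to each other, so in either case we have a two-sided
estimate.
\end{proof}

We arrive at the theorem of Geiss and M\"uller.

\begin{theorem}\label{theorem:main}
Let $X$ be a \umd-space and $\tau:\cD\to\cD$ a bijection. If
\begin{equation}\label{eqn:main}
 \|\Id_X\otimes T_{p,\tau}:L^p_{X,0}\to L^p_X\|\cdot
 \|\Id_X\otimes T_{p,\tau^{-1}}:L^p_{X,0}\to L^p_X\|<\infty
\end{equation}
for some $p\in(1,\infty)$ with $p\neq2$, then \eqref{eqn:main} holds with any
$q\in(1,\infty)$ in place of $p$. If $\tau$ is merely injective, then the property
that $\Id_X\otimes T_{p,\tau}:L^p_{X,0}\to L^p_X$ is an isomorphism onto its range
extrapolates in the same way.
\end{theorem}

\begin{proof}
For any exponent $p\in(1,\infty)$, each of the two properties means that
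$\|T_{p,\tau}f\|_{L^p_X}\sim\|f\|_{L^p_X}$ on the dense subspace $P_X(\cD)$. By
\eqref{eqn:umd} this is equivalent to \eqref{eqn:two_sided} for some $K$, so
Theorem \ref{theorem:hardy} applies.
\end{proof}

\end{document}
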